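# Local particle statistics of trapped mean-field Bose gases: pair interactions, the critical window, and two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the local law of the particle positions for a Bose gas in a weak trap with a mean-field pair interaction. The result holds in total variation, in every dimension $d\ge2$, and in the normal, critical and condensed regimes. It extends the main theorem of Tamura and Zagrebnov from constant interactions to pair interactions, and covers the two cases they exclude: the critical point and $d=2$. It also settles their conjectured central limit theorem.

## 1. Known results and what is new

Tamura and Zagrebnov [TZ] study bosons in the trap $|x|^2/2\kappa^2$ with interaction $\lambda N^2/2\kappa^d$, as $\kappa\to\infty$. For $d\ge3$ they prove two statements. Below the critical chemical potential, the position process converges weakly to the boson point process. Above it, the logarithm of the Laplace functional has an explicit limit at speed $\kappa^{d/2}$. They leave open the critical point, $d=2$, a central limit theorem (their Conjecture 5.1), and van der Waals pair interactions. Tamura [T] treats the large-scale distribution in the same model, again for $d\ge3$.

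The closest later results are these.

- Deuchert and Seiringer [DS] treat pair interactions in the three-dimensional harmonic trap, in the scaling used here and under a bound on the Hessian of the interaction. They obtain the free energy and the leading order of the one-particle density matrix.
- Bai, König and Vogel [BKV] obtain the density matrix and loop lengths of the non-interacting trapped gas for $d\ge3$.
- For the homogeneous mean-field gas on the three-dimensional torus, Deuchert, Nam and Napiórkowski [DNN] approximate the Gibbs state, with a truncated Gaussian law for the condensate intensity. Deuchert, Napiórkowski and Ruba [DNR] deduce a Cox approximation and microscopic convergence to the boson point process. These results do not cover traps.

To my knowledge, the following are new.

1. A local Cox approximation in total variation for the trapped gas with pair interactions, valid across the transition (Theorem A).
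2. Both parts of the theorem of [TZ] for pair interactions, non-harmonic traps and $d\ge2$ (Theorems B and C).
3. The limit laws at and near the critical point, and the central limit theorem in the condensed phase (Theorem B).

Item 3 and the case $d=2$ are new even for the model of [TZ]. Their conjecture is true for $d=3$ and needs a different centring for $d\ge4$ (Corollary D).

For non-constant interactions we assume that the effective potential has a unique non-degenerate minimum. We prove no rates of convergence.

## 2. Setting and results

Fix $d\ge2$ and $\beta>0$. We assume:

- $V\in C^2(\mathbb R^d)$ is even, has bounded Hessian, and satisfies $V(0)=0$ and $V(x)\ge c|x|^2$.
- $w(x)=\int\cos(k\cdot x)\,\hat w(dk)$ is non-negative, where $\hat w\ne0$ is a positive measure with $\int(1+|k|^4)\hat w(dk)<\infty$.

On $L^2_{\rm sym}(\mathbb R^{dN})$ let
$$H_N=\sum_{i=1}^N\Big(-\tfrac12\Delta_i+V(x_i/\kappa)\Big)+\frac1{2\kappa^d}\sum_{i,j=1}^N w\Big(\frac{x_i-x_j}\kappa\Big).$$
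Let $\kappa\to\infty$ along a sequence, and let $\mu_\kappa\to\mu$ at any speed. Write $\xi$ for the point process of positions in the state proportional to $\bigoplus_Ne^{-\beta(H_N-\mu_\kappa N)}$, and $\mathbb E$ for its expectation.

### The effective potential

Put
$$\mathsf p(e)=\sum_{j\ge1}\frac{e^{-j\beta e}}{(2\pi\beta j)^{d/2}},\qquad \mathsf s(e)=\sum_{j\ge1}\frac{j\,e^{-j\beta e}}{(2\pi\beta j)^{d/2}}.$$
We assume the following throughout.

**(H)** There are $m\ge0$ and an even function $U$ with
$$U=V-\mu+w*\varrho,\qquad \varrho=\mathsf p(U(x))\,dx+m\delta_0,$$
$$U(0)\ge0,\qquad mU(0)=0,\qquad U(x)-U(0)\ge c|x|^2 .$$

We call $\mu$ *normal* if $U(0)>0$, *critical* if $U(0)=m=0$, and *condensed* if $m>0$.

**When (H) holds.** Given $m_0$, it holds for all $\mu\le m_0w(0)$ if $\|D^2w\|_\infty$ is small in terms of $V,\beta,m_0$. In particular it holds for every $\mu$ if $w$ is constant.

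Indeed, for $e\ge0$ and $W,W'\ge c|x|^2$, termwise integration gives
$$\|\mathsf p(e+W)-\mathsf p(e+W')\|_{L^1}\le C\sup_{x\neq0}|W(x)-W'(x)|/|x|^2.\tag{1}$$
Set $\varrho=\mathsf p(e+W)dx+m\delta_0$ with $m\le m_0$. For small $\|D^2w\|_\infty$, the map $W\mapsto V+w*\varrho-w*\varrho(0)$ is a contraction, in the norm on the right of (1), on the even continuous $W$ with $|W-V|\le V/2$. Its fixed point is continuous in $(e,m)$. Along the path $em=0$, the value $\mu=w*\varrho(0)-e$ therefore covers $(-\infty,m_0w(0)]$. All three regimes occur on this path.

### Notation

Let $\mathcal H$ be the real reproducing kernel Hilbert space with kernel $w(x-y)$. Put $\mathbf w(x)=w(\cdot-x/\kappa)\in\mathcal H$ and $g^\kappa=g(\cdot/\kappa)$. The Fourier representation gives
$$\langle g,\mathbf w(x)\rangle=g^\kappa(x),\qquad \|\mathbf w(x)\|^2=w(0),\qquad\|\mathbf w(x)-\mathbf w(y)\|\le C|x-y|/\kappa,$$
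and $\|g\|_{C_b^2}\le C\|g\|$ for $g\in\mathcal H$. Unmarked norms are Hilbert space or operator norms.

For a Schrödinger operator $h>0$, write $\rho_h(x)=(e^{\beta h}-1)^{-1}(x,x)$. By Lemma 2, for large $\kappa$ the Hartree equation
$$h=-\tfrac12\Delta+U_\kappa(x/\kappa)>0,\qquad U_\kappa=V-\mu_\kappa+u_\kappa,\qquad u_\kappa=\kappa^{-d}\int\mathbf w\,\rho_h\,dx\tag{2}$$
has a unique solution. Let $e_0<e_1\le\cdots$ be the eigenvalues of $h$, let $\phi>0$ be its normalized ground state, and let $P^\perp$ project onto $\phi^\perp$. Set
$$\bar n=(e^{\beta e_0}-1)^{-1},\qquad \gamma=P^\perp(e^{\beta h}-1)^{-1},\qquad A=\bar n\,\phi(0)^2,$$
$$r=e^{-\beta U(0)},\qquad c_U=\pi^{-d/2}(\det D^2U(0))^{1/4},\qquad G=e^{\beta\Delta/2}.$$
We will see that $\kappa^{-d}\bar n\to m$ and $A\sim c_U\kappa^{-d/2}\bar n$. For $d=2$ put $L=(2\pi\beta)^{-1}\log\min(\bar n,\kappa)$.

For $d\ge3$ define a positive trace-class operator $\mathcal C$ on $\mathcal H$, and a number $\sigma>0$, by
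$$\langle g,\mathcal Cg\rangle=\int g^2\,\mathsf s(U)\,dx,\qquad \sigma^{-2}=\beta\langle w,(1+\beta\mathcal C)^{-1}w\rangle .$$

Let $\Psi$ and $\Xi_r$ be centred, circularly symmetric complex Gaussian fields with covariances $\gamma$ and $rG(1-rG)^{-1}$. The second exists if $r<1$ or $d\ge3$. For a random field $F$, let $\operatorname{Cox}(F)$ be the process that, given $F$, is Poisson with intensity $|F|^2dx$. Thus $\operatorname{Cox}(\Xi_r)$ is the boson point process, and $\operatorname{Cox}(\sqrt a+\Xi_1)$ is the condensed process of Tamura and Ito [TI, E].

### Results

**Theorem A.** There are random variables $\mathcal N=\mathcal N_\kappa\ge0$, independent of $\Psi$, such that for every ball $B$,
$$d_{\rm TV}\Big(\xi|_B,\ \operatorname{Cox}(\sqrt{\mathcal N}\phi+\Psi)|_B\Big)\to0 .$$
They have the following properties.

(a) $\mathcal N-\bar n$ is $O_P(\kappa^{d/2})$ if $d\ge3$, and $o_P(\kappa\log\kappa)$ if $d=2$.

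(b) $\kappa^{-d/2}\mathcal N\to0$ in probability if $d\ge3$ and $\bar n=o(\kappa^{d/2})$, or if $d=2$ and $\bar n\le\sqrt\kappa$.

(c) If $d\ge3$ and $\kappa^{-d/2}\bar n\to b\in(0,\infty)$, then $\kappa^{-d/2}\mathcal N$ converges in law to $X_b$. This is a normal variable with mean $b-\sigma^2/b$ and variance $\sigma^2$, conditioned to be positive.

Put $X_0=0$. Below, $\Rightarrow$ means convergence in law after testing against any finite family of real functions in $C_c(\mathbb R^d)$.

**Theorem B.**

1. If $\mu$ is normal, then $\xi\to\operatorname{Cox}(\Xi_r)$ in total variation on every ball.

2. If $d\ge3$, $\mu$ is critical and $\kappa^{-d/2}\bar n\to b\in[0,\infty)$, then $\xi\to\operatorname{Cox}(\sqrt{c_UX_b}+\Xi_1)$ in total variation on every ball.

3. If $d\ge3$ and $A\to\infty$, then $A^{-1/2}(\xi-\bar n\phi^2dx)\Rightarrow$ the centred real Gaussian field with covariance $(1+G)(1-G)^{-1}$.

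4. Let $d=2$ and $U(0)=0$, and let $\mathsf g_{\mathbb C},\mathsf g_{\mathbb R}$ be standard complex and real normal variables.
   - If $A/L\to\alpha<\infty$, then $\xi/L\Rightarrow|\sqrt\alpha+\mathsf g_{\mathbb C}|^2dx$.
   - If $A/L\to\infty$, then $(2AL)^{-1/2}(\xi-\bar n\phi^2dx)\Rightarrow\mathsf g_{\mathbb R}\,dx$.

5. If $\mu_\kappa\equiv\mu$ is critical, then $\bar n\asymp\kappa$. Hence $b=0$ in part 2 and $\alpha=0$ in part 4.

Every sequence $\mu_\kappa\to\mu$ has a subsequence covered by one of parts 1–4.

**Theorem C.** Let $\mu$ be condensed, $0\le f\in C_c(\mathbb R^d)$, $f\not\equiv0$, and $q=1-e^{-f}$. If $d\ge3$, then with $K_f=\sqrt q\,G(1-G)^{-1}\sqrt q$,
$$\kappa^{-d/2}\log\mathbb Ee^{-\langle f,\xi\rangle}\to-mc_U\langle\sqrt q,(1+K_f)^{-1}\sqrt q\rangle .$$
If $d=2$, then
$$\frac{\log\kappa}{\kappa}\log\mathbb Ee^{-\langle f,\xi\rangle}\to-2\pi\beta\,mc_U .$$

The model of [TZ] at chemical potential $\hat\mu$ is $V=|x|^2/2$, $w\equiv\lambda$, $\mu_\kappa=\hat\mu+d/2\kappa$. In this case
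$$\mu_c=\frac{\lambda\zeta(d)}{\beta^d},\qquad m=\frac{(\mu-\mu_c)_+}\lambda,\qquad c_U=\pi^{-d/2},\qquad\sigma^2=\frac1{\beta\lambda}+\frac{\zeta(d-1)}{\beta^d}.$$
Theorems B(1) and C therefore contain Theorem 1.2 of [TZ]. Put $N_c=\sum_{j\ge1}[(1-e^{-j\beta/\kappa})^{-d}-1]$.

**Corollary D.** In the model of [TZ]:

1. Let $d\ge3$. At $\hat\mu=\mu_c$ the local limit is $\operatorname{Cox}(\Xi_1)$. At $\hat\mu=\lambda(\kappa^{-d}N_c+t\kappa^{-d/2})$ it is $\operatorname{Cox}(\pi^{-d/4}\sqrt X+\Xi_1)$, where $X$ is $N(t,\sigma^2)$ conditioned to be positive.

2. Let $d=2$ and $\hat\mu=\mu_c+\lambda\tau\log\kappa/(\beta\kappa)$, with $\tau\in\mathbb R$. Then
$$\xi/\log\kappa\Rightarrow(2\pi\beta)^{-1}\big|\sqrt{2(\tau-1)_+}+\mathsf g_{\mathbb C}\big|^2dx .$$

3. Fix $\hat\mu>\mu_c$ and put $A_0=m(\kappa/\pi)^{d/2}$. For $d=3$, the field $A_0^{-1/2}(\xi-A_0dx)$ converges to the field in Theorem B(3), as conjectured in [TZ]. For $d=4$ its limit has the same covariance but non-zero mean. For $d\ge5$ it is not tight.

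## 3. One-particle estimates

Constants do not depend on $\kappa$, which is always large. Put $\ell=\log\kappa$ if $d=2$ and $\ell=1$ if $d\ge3$. Let $p_t$ be the kernel of $e^{t\Delta/2}$.

The first lemma applies to any even $U_\kappa$ with $U_\kappa-U\to0$ in $C_b^2$ and $h>0$, whether or not (2) holds. Write
$$W_\kappa=U_\kappa-U_\kappa(0),\qquad k=h-U_\kappa(0),\qquad T_t=P^\perp e^{-th}.$$
Evenness and (H) give $c|x|^2\le W_\kappa\le C|x|^2$.

**Lemma 1.**

(a) Both $e_0-U_\kappa(0)$ and $e_1-e_0$ are $\asymp1/\kappa$. Also $\int|x|^2\phi^2\le C\kappa$, $\phi^2\le C\kappa^{-d/2}$, and $\kappa^{d/2}\phi^2\to c_U$ locally uniformly.

(b) We have
$$\|\gamma\|\le C\kappa,\quad \||x|\gamma^{1/2}\|\le C\kappa,\quad\operatorname{Tr}\gamma\le C\kappa^d,\quad\operatorname{Tr}\gamma^2\le C\kappa^d\ell,\quad\gamma(x,x)\le C\ell .$$
Moreover $(\gamma^2)(x,x)\le C\kappa$ if $d=2$, and $(\gamma^2)(x,x)\le C\sqrt\kappa$ if $d\ge3$.

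(c) For bounded continuous real $g$, $\kappa^{-d}\operatorname{Tr}(g^\kappa\gamma)\to\int g\,\mathsf p(U)$. If $d\ge3$, then also
$$\kappa^{-d}\operatorname{Tr}(g^\kappa\gamma g^\kappa\gamma)\to\int g^2(\mathsf s-\mathsf p)(U).$$

(d) If $d\ge3$ or $r<1$, then $\gamma(x,y)\to\sum_{j\ge1}r^jp_{j\beta}(x-y)$. Otherwise $\gamma(x,y)/L\to1$. Both limits are locally uniform.

*Proof.* (a) Under $x=\sqrt\kappa y$, the operator $\kappa k$ becomes $-\frac12\Delta+\kappa W_\kappa(y/\sqrt\kappa)$. This potential lies between two fixed positive quadratics and converges locally uniformly to $\frac12y\cdot D^2U(0)y$.

By Feynman–Kac, the time-one heat kernel converges locally uniformly and is dominated by a fixed Mehler kernel. It therefore converges in Hilbert–Schmidt norm, so the eigenvalues and the ground state converge. Applying the kernel to the ground state gives the pointwise statements. The moment bound follows from $|x|^2\le C\kappa^2k$.

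(b) We have
$$T_t(x,x)\le Ct^{-d/2}e^{-te_0-ct/\kappa},\qquad\operatorname{Tr}T_t\le C(\kappa/t)^de^{-te_0-ct/\kappa}.\tag{3}$$
For $t\le\kappa$, compare $k$ with $-\Delta/2$ and with an oscillator, and use (a). For $t>\kappa$, use $T_t\le e^{-(t-\kappa)e_1}T_\kappa$.

Now sum $\gamma=\sum_jT_{j\beta}$ and $\gamma^2=\sum_j(j-1)T_{j\beta}$. For the two norm bounds, note that $U_\kappa(0)\ge-C/\kappa$. On $\phi^\perp$ we thus have $h\ge c/\kappa$, $k\le Ch$ and $\beta h\gamma\le1$.

(c) For fixed $t$, Feynman–Kac gives $e^{-th}(\kappa x,\kappa x+y)\to e^{-tU(x)}p_t(y)$. The Mehler kernel gives a dominating function $C_te^{-c_t(|x|^2+|y|^2)}$. This yields the limit of each term in the series, since omitting $P^\perp$ changes a trace by $O(1)$. The series are dominated using (3) and the Hölder bound
$$|\operatorname{Tr}(g^\kappa T_sg^\kappa T_t)|\le\|g\|_\infty^2\operatorname{Tr}T_{s+t}.$$

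(d) The first case follows in the same way from (3). In the second, $J=\min(\bar n,\kappa)\to\infty$ and $|U_\kappa(0)|\le C/J$. Feynman–Kac and (a) give $T_{j\beta}(x,y)=(1+o(1))p_{j\beta}(x-y)$, uniformly for $j\le J/\log J$ and bounded $x,y$. By (3), the other terms sum to $O(\log\log J)$. ∎

**Lemma 2.** Equation (2) has a unique solution. It is even, $u_\kappa\to u:=w*\varrho$ in $\mathcal H$, and $\kappa^{-d}\bar n\to m$. Moreover Theorem B(5) holds.

*Proof.* For $g\in\mathcal H$ put $h_g=-\frac12\Delta+(V-\mu_\kappa+g)^\kappa$ and
$$\mathcal F(g)=\tfrac12\|g\|^2+\frac1{\beta\kappa^d}\sum_{j\ge1}\frac1j\operatorname{Tr}e^{-j\beta h_g}.$$
Each trace is continuous and convex in $g$. So $\mathcal F$ is lower semicontinuous and $1$-strongly convex. It is finite exactly on the open set $\{h_g>0\}$, where
$$\nabla\mathcal F(g)=g-\kappa^{-d}\int\mathbf w\rho_{h_g}.$$
If this set is non-empty, the unique minimizer is the unique solution of (2). It is even by symmetry, and
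$$\|u_\kappa-g\|\le\|\nabla\mathcal F(g)\|\qquad\text{whenever }h_g>0.\tag{4}$$

If $U(0)>0$, take $g=u$. If $U(0)=0$, take $g=u+\theta w$. For small $|\theta|$, the lowest eigenvalue of $h_g$ is then $\mu-\mu_\kappa+\theta w(0)+O(1/\kappa)$. By continuity we can choose $\theta=\theta_\kappa\to0$ so that the ground state occupation is $m\kappa^d+\kappa$.

In both cases Lemma 1 gives $\rho_{h_g}(\kappa x)dx\to\varrho$ weakly. Since $w$ is bounded and continuous, $\nabla\mathcal F(g)\to0$ in $\mathcal H$. By (4), $u_\kappa\to u$. Lemma 1 now applies to $h$, and evaluating (2) at $0$ gives $\kappa^{-d}\bar n\to m$.

*The critical point.* Let $W$ be even, with $W(0)=0$, $W\ge c|x|^2$ and $|D^2W|\le C$. Put $k_W=-\frac12\Delta+W^\kappa$. For a Brownian bridge $b$ of length $t$,
$$e^{-tk_W}(\kappa x,\kappa x)=p_t(0)\,E\exp\Big(-\int_0^tW(x+b_s/\kappa)\,ds\Big).$$
Expand $W$ to first order, with remainder $O(|b_s|^2/\kappa^2)$. Use Jensen for a lower bound and Cauchy–Schwarz for an upper bound. For $t\le c'\kappa$ with $c'$ small, the expectation equals
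$$\exp\big(-tW(x)+O\big((t/\kappa)^2(1+t|x|^2)\big)\big).$$
For larger $t$ use $\operatorname{Tr}e^{-tk_W}\le C(\kappa/t)^d$. Summing over $t=j\beta$ gives
$$\int|\rho_{k_W}(\kappa x)-\mathsf p(W(x))|\,dx\le C\eta,\qquad\eta=\sum_jj^{-d}\min(1,j^2/\kappa^2).\tag{5}$$

If $\mu_\kappa\equiv\mu$ is critical, then (4) and (5) give $\|u_\kappa-u\|\le C\eta$. For $d\ge3$ we have $\eta=o(1/\kappa)$, so $e_0\asymp1/\kappa$.

For $d=2$ we have $\eta\le C/\kappa$, so $\bar n\ge c\kappa$. The bound $\bar n\le C\kappa$ is clear if $U_\kappa(0)\ge0$. Otherwise $h\le k$, and these operators have the same eigenfunctions, so $\rho_h\ge\rho_k+(\bar n-C\kappa)\phi^2$. Integrate this against $\kappa^{-2}w^\kappa\geq 0$. By (5), (1) and $|W_\kappa-U|\le C|x|^2/\kappa$,
$$u_\kappa(0)\ge u(0)-C/\kappa+c\bar n\kappa^{-2}.$$
Hence $\bar n\le C\kappa$. ∎

From now on $h$ solves (2). The next lemma says that $\Psi$ is almost determined on a ball by a component with small total mass.

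**Lemma 3.** Let $B$ be a ball centred at $0$, and let $\varepsilon=1/\log\kappa$. Then $\Psi=\Psi_1+\Psi_2$, where the summands are independent centred circular Gaussian fields whose covariances satisfy
$$\operatorname{Tr}\gamma_1\le C\varepsilon\kappa,\qquad\int_B\gamma_2(x,x)\,dx\le C\varepsilon .$$
If $d=2$, then also
$$\gamma(x,y)=\gamma(0,0)\frac{\phi(x)\phi(y)}{\phi(0)^2}+O(\log\log\kappa)\qquad(x,y\in B).\tag{6}$$

*Proof.* For $x\in B$ and $t\ge\beta/4$, the function $p_t(x-\cdot)-e^{-tk}(x,\cdot)$ is non-negative. By Feynman–Kac its integral is at most $Ct^2/\kappa^2$. For a random field $F$ and $x,y\in B$, Minkowski's inequality therefore gives
$$E|e^{-tk}F(x)-e^{-tk}F(y)|^2\le C\Big(\frac{|x-y|}{\sqrt t}+\frac{t^2}{\kappa^2}\Big)^2\sup_zE|F(z)|^2.\tag{7}$$
Set $t=\varepsilon^{-2}$. Split $\Psi=\Psi_{\rm lo}+\Psi_{\rm hi}$ into the independent parts with $k\le1/t$ and $k>1/t$.

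*High modes.* Here $h\ge1/2t$. So $\|\gamma_{\rm hi}\|\le Ct$ and $\gamma_{\rm hi}\le C\sum_{j\le t}T_{j\beta}$, which gives $\gamma_{\rm hi}(x,x)\le C\log t$. By (3), the field $e^{\beta k/4}\Psi_{\rm hi}$ has pointwise variance at most $C\ell$. Thus (7), at time $\beta/4$, gives
$$E|\Psi_{\rm hi}(x)-\Psi_{\rm hi}(y)|^2\le C\varepsilon\qquad\text{for }x,y\in B,\ |x-y|\le\varepsilon .$$
Put into $\Psi_1$ the conditional expectation of $\Psi_{\rm hi}$ given its values on an $\varepsilon$-net of $B$. Its covariance has rank at most $C\varepsilon^{-d}$, hence trace at most $C\varepsilon^{-d-2}$. The remainder has variance at most $C\varepsilon$ on $B$ and goes into $\Psi_2$.

*Low modes, $d\ge3$.* Since $\gamma_{\rm lo}\le e^{1-tk}\gamma$, (3) gives $\gamma_{\rm lo}(x,x)\le Ct^{-1/2}=C\varepsilon$. Put all of $\Psi_{\rm lo}$ into $\Psi_2$.

*Low modes, $d=2$.* Applying (7) to $e^{tk}\Psi_{\rm lo}$ gives
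$$E|\Psi_{\rm lo}(x)-\Psi_{\rm lo}(0)|^2\le C\varepsilon\qquad(x\in B).\tag{8}$$
Put $E[\Psi_{\rm lo}\mid\Psi_{\rm lo}(0)]$ into $\Psi_1$ and the remainder into $\Psi_2$. The added trace is $(\gamma_{\rm lo}^2)(0,0)/\gamma_{\rm lo}(0,0)$, read as zero if the denominator vanishes.

If $e_0\ge1/(\varepsilon\kappa)$, this ratio is at most $\|\gamma\|\le C\varepsilon\kappa$. Otherwise Lemma 1(d) and the bound on $\gamma_{\rm hi}$ give $\gamma_{\rm lo}(0,0)\ge c/\varepsilon$. The numerator is at most $C\kappa$, so the same bound holds.

Finally, (8) gives $\gamma_{\rm lo}(x,y)=\gamma_{\rm lo}(0,0)+O(1)$. Applying (7) to $e^{tk}\phi$ gives $\phi(x)/\phi(0)=1+O(\varepsilon)$. These two facts and the bound on $\gamma_{\rm hi}$ prove (6). ∎

## 4. Comparison with the Hartree gas

For a configuration $\omega=(x_1,\dots,x_N)$ put
$$Y(\omega)=\kappa^{-d/2}\Big(\sum_i\mathbf w(x_i)-\kappa^du_\kappa\Big)\in\mathcal H .$$
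Completing the square gives
$$H_N-\mu_\kappa N=\sum_ih_i+\tfrac12\|Y\|^2-\tfrac12\kappa^d\|u_\kappa\|^2 .$$
Let $P_0$ be the Feynman–Kac probability measure of the ideal grand-canonical Bose gas with one-particle operator $h$. It describes a particle number $N$ and paths $(\omega_t)_{0\le t\le\beta}$, with $\omega_\beta$ a permutation of $\omega_0$. Write $\xi$ for the configuration at time $0$, and set $Y=Y(\omega_0)$ and
$$Q=\frac12\int_0^\beta\|Y(\omega_t)\|^2dt,\qquad Q_0=\frac\beta2\|Y\|^2,\qquad Z=E_0e^{-Q_0}.$$
The interacting position process is $\xi$ under the measure proportional to $e^{-Q}P_0$.

### Removing the time dependence

**Lemma 4.** For $N\ge1$ and $s>0$,
$$P_0\big(|\sqrt Q-\sqrt{Q_0}|>s\mid N\big)\le2\exp(-cs^2\kappa^{d+2}/N).$$

*Proof.* Let $H=\sum_{i\le N}h_i$ on the symmetric space, with eigenvalues $E_1\le E_2\le\cdots$. Let $F$ be a bounded, real, symmetric Lipschitz function, and put $a=\frac12\|\nabla F\|_\infty^2$. We use the identity behind Davies' method [D]:
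$$\operatorname{Re}\langle e^F\psi,He^{-F}\psi\rangle=\langle\psi,H\psi\rangle-\tfrac12\||\nabla F|\psi\|^2 .$$
It implies $\|e^Fe^{-tH}e^{-F}\|\le e^{t(a-E_1)}$.

Apply the same argument on the $j$-th exterior power of the $N$-particle space. It shows that the product of the $j$ largest singular values of $e^Fe^{-tH}e^{-F}$ is at most $\prod_{i\le j}e^{t(a-E_i)}$. Weak log-majorization gives the Schatten norm bound
$$\|e^Fe^{-tH}e^{-F}\|_{\beta/t}\le e^{ta}(\operatorname{Tr}e^{-\beta H})^{t/\beta}.$$
By Hölder's inequality,
$$E_0[e^{F(\omega_t)-F(\omega_0)}\mid N]=\frac{\operatorname{Tr}(e^{-(\beta-t)H}e^Fe^{-tH}e^{-F})}{\operatorname{Tr}e^{-\beta H}}\le e^{ta}.$$

The function $R=\|Y(\cdot)\|$ is bounded and satisfies $|\nabla R|^2\le CN\kappa^{-d-2}$. Taking for $F$ all real multiples of $R$ shows that $R(\omega_t)-R(\omega_0)$ is sub-Gaussian:
$$E_0\big[\exp\big(c\kappa^{d+2}N^{-1}(R(\omega_t)-R(\omega_0))^2\big)\mid N\big]\le2.$$
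Since $|\sqrt Q-\sqrt{Q_0}|^2\le\frac12\int_0^\beta(R(\omega_t)-R(\omega_0))^2dt$, the inequalities of Jensen and Markov finish the proof. ∎

### The Cox representation

Under $P_0$, the Laplace functional of $\xi$ is $\det(1+\sqrt q(e^{\beta h}-1)^{-1}\sqrt q)^{-1}$, with $q=1-e^{-f}$. As is classical [M], $\xi$ is therefore the Cox process of a complex Gaussian field with covariance $(e^{\beta h}-1)^{-1}$. Removing a global phase and enlarging the probability space, we may write
$$\xi=\operatorname{Cox}(\Phi),\qquad\Phi=\sqrt{\mathsf n}\,\phi+\Psi .$$
Here $\mathsf n$ is exponential with mean $\bar n$ and independent of $\Psi$. Write $P^n=P_0(\cdot\mid\mathsf n=n)$, and $\|\cdot\|_{p,n}$ for the norm of $L^p(P^n)$.

We use two standard inequalities, valid for $p\ge2$.

- **(G)** A Hilbert-valued polynomial $F$ of degree at most two in Gaussian variables satisfies $\|F\|_p\le p\|F\|_2$ (hypercontractivity [J]).
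- **(P)** Let a Hilbert-valued function have norm at most $1$ and support of intensity measure $v$. Its compensated Poisson integral has $L^p$ norm at most $C(\sqrt{pv}+p)$ (Bernstein's inequality in Hilbert space [P]).

Recall also that if $\|F\|_p\le ap$ for all $p\ge2$, then $P(\|F\|>s)\le Ce^{-cs/a}$.

Put $\bar{\mathbf w}=\int\mathbf w\phi^2$ and $\mathbf a(x)=\mathbf w(x)-\bar{\mathbf w}$. Then $\bar{\mathbf w}\to w$ in $\mathcal H$, and $\|\mathbf a(x)\|^2\le C(|x|^2\kappa^{-2}+\kappa^{-1})$. Lemma 1 gives
$$\int\mathbf a\phi^2=0,\qquad\int\|\mathbf a\|^2\phi^2\le C/\kappa,\qquad\gamma^{1/2}\|\mathbf a(\cdot)\|^2\gamma^{1/2}\le C.\tag{9}$$
Define
$$z_n=\kappa^{-d/2}(n-\bar n),\qquad y_n=|z_n|/\sqrt\ell,\qquad M_n=(1+n\kappa^{-d})^{1/2},$$
and $S=\kappa^{-d/2}(\|\Psi\|^2-\operatorname{Tr}\gamma)$. By (2) and $\Psi\perp\phi$,
$$Y=(z_{\mathsf n}+S)\bar{\mathbf w}+Y',\tag{10}$$
where
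$$\kappa^{d/2}Y'=2\sqrt{\mathsf n}\int\mathbf a\phi\operatorname{Re}\Psi+\int\mathbf a\,(|\Psi|^2-\gamma(x,x))\,dx+\int\mathbf w\,(\xi-|\Phi|^2dx).$$
Under $P^n$, the second moments of these three terms are bounded respectively by
$$Cn\|\gamma\|/\kappa,\qquad\operatorname{Tr}(\gamma\|\mathbf a(\cdot)\|^2\gamma)\le C\operatorname{Tr}\gamma,\qquad w(0)(n+\operatorname{Tr}\gamma).$$
Hence (G) and (P) give
$$\|Y'\|_{p,n}\le CpM_n,\qquad\|S\|_{p,n}\le Cp\sqrt\ell.\tag{11}$$

### Transferring estimates to the weighted measure

The normalization $Z$ tends to zero in the condensed phase. The next lemma avoids the resulting loss. Write $\Lambda$ for a quantity of the form $\exp(C\log^2(2\ell))$. It is bounded for $d\ge3$, and in all cases $\Lambda\exp(-c\log^\delta\kappa)\to0$ for every $c,\delta>0$.

**Lemma 5.** Let $v=\kappa^{-d/2}\bar n+\sqrt\ell$. Then $Z\ge(\Lambda v)^{-1}\ge\kappa^{-C}$.

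Suppose also that $\|Y^*-Y\|_{p,n}\le CpM_n$ for all $p\ge2$ and $n\ge0$. Then for each fixed $\theta>0$ and every event $\mathcal E$,
$$E_0[e^{-\theta\|Y^*\|^2};\mathcal E]\le Z\Lambda\,\sup_{n\ge0}e^{-c\sqrt{y_n}}P^n(\mathcal E)^{1/2}.\tag{12}$$

*Proof.* The density of $\mathsf n$ is at most $1/\bar n$, so
$$E_0e^{-c\sqrt{y_{\mathsf n}}}\le C\min(1,\sqrt\ell\,\kappa^{d/2}/\bar n)\le C\sqrt\ell/v.\tag{13}$$

The variable $z_{\mathsf n}+S$ is a centred sum of independent exponentials. It is therefore log-concave, and its variance is at most $Cv^2$. A log-concave density on $\mathbb R$ with mean $0$ and variance $1$ is bounded below by a universal constant on $[-1/9,1/9]$ [LV]. Thus $\mathcal A=\{|z_{\mathsf n}+S|\le1\}$ has $P_0(\mathcal A)\ge c/v$.

On $\mathcal A$ we have $\mathsf n\le C\kappa^d$, and (11) gives $P^n(\mathcal A)\le Ce^{-cy_n}$. Cauchy–Schwarz under $P^n$, followed by (11) and (13), gives
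$$P_0(\mathcal A,\ \|Y'\|>s)\le Ce^{-cs}\sqrt\ell/v .$$
For $s=C'\log(2\ell)$ with $C'$ large, this is at most $P_0(\mathcal A)/2$. The lower bound on $Z$ now follows from (10).

Since $\bar n\le C\kappa^d$, (11) gives $\|Y^*-z_n\bar{\mathbf w}\|_{p,n}\le Cp(\ell+|z_n|)^{1/2}$. Also $z_n^2/(\ell+|z_n|)\ge y_n/2$ when $y_n\ge1$. Split according to whether $\|Y^*\|\ge|z_n|\|\bar{\mathbf w}\|/2$. For a small $c>0$ this yields
$$E^ne^{-2\theta\|Y^*\|^2}\le Ce^{-4c\sqrt{y_n}}.$$
Apply Cauchy–Schwarz under $P^n$, integrate using (13), and insert the lower bound on $Z$. This proves (12). ∎

Let $\tilde P=Z^{-1}e^{-Q_0}P_0$.

**Lemma 6.** We have $E_0|e^{-Q}-e^{-Q_0}|=o(Z)$. Hence the interacting measure and $\tilde P$ are at total variation distance $o(1)$.

*Proof.* By (G) and (P), $\|N\|_{L^p(P_0)}\le Cp\kappa^d$. So $P_0(N>\kappa^{d+1/2})\le Ce^{-c\sqrt\kappa}$. By Lemma 4, $|\sqrt Q-\sqrt{Q_0}|\le\kappa^{-1/2}$ outside an event of probability $Ce^{-c\sqrt\kappa}$.

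When this inequality holds, there are two cases. If $Q_0\le\sqrt\kappa$, then $|Q-Q_0|\le3\kappa^{-1/4}$. Otherwise both weights are at most $e^{-\sqrt\kappa/2}$. Since $Z\ge\kappa^{-C}$, the claim follows. ∎

## 5. Proofs of Theorems A and B

The Hellinger affinity of Poisson processes on $B$ with intensities $|F|^2$ and $|F'|^2$ is $\exp(-\frac12\||F|-|F'|\|_{L^2(B)}^2)$. So for any coupling of two random fields,
$$d_{\rm TV}\big(\operatorname{Cox}(F)|_B,\operatorname{Cox}(F')|_B\big)\le E\min(1,\|F-F'\|_{L^2(B)}).\tag{14}$$

Let $\mathcal N$ have the law of $\mathsf n$ under $\tilde P$.

### The Cox approximation

We may take $B$ centred at $0$. Use Lemma 3 and put $\Phi_2=\sqrt{\mathsf n}\phi+\Psi_2$. Let $\Pi$ be an independent unit-rate Poisson process on $\mathbb R^d\times\mathbb R_+$, and $\tilde\Pi$ its compensated version. Realize $\xi$ by keeping the points $(x,s)$ of $\Pi$ with $s\le|\Phi(x)|^2$. Define
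$$\kappa^{d/2}Y^*=\int\mathbf w|\Phi_2|^2dx+\int_{x\notin B}\mathbf w(x)1_{\{s\le|\Phi_2(x)|^2\}}\,d\tilde\Pi-\kappa^du_\kappa .$$
This variable depends neither on $\Psi_1$ nor on the part of $\Pi$ over $B$. We claim that
$$\|Y-Y^*\|_{p,n}\le Cp\sqrt\varepsilon\,M_n.\tag{15}$$

Since $\Psi_1\perp\phi$, the difference $\kappa^{d/2}(Y-Y^*)$ is
$$2\sqrt n\int\mathbf a\phi\operatorname{Re}\Psi_1+2\int\mathbf w\operatorname{Re}(\bar\Psi_1\Psi_2)+\int\mathbf w|\Psi_1|^2$$
plus a compensated Poisson integral. The second moments of the three displayed terms are at most
$$Cn\|\gamma_1\|/\kappa\le Cn\varepsilon,\qquad C\|\gamma\|\operatorname{Tr}\gamma_1\le C\kappa^2\varepsilon,\qquad C(\operatorname{Tr}\gamma_1)^2\le C\kappa^2\varepsilon^2 .$$
As $d\ge2$, (G) bounds them as required.

The Poisson integrand is bounded, and its support has measure at most
$$\|\Phi\|_{L^2(B)}^2+\|\Psi_1\|(\|\Phi\|+\|\Phi_2\|).$$
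This quantity has $L^p$ norm at most $CpM_n^2\kappa^{(d+1)/2}$. By (P), the contribution to (15) is at most $CpM_n\kappa^{(1-d)/4}$. This proves (15).

Put $Q^*=\frac\beta2\|Y^*\|^2$ and
$$\mathcal E=\{\|Y-Y^*\|>\varepsilon^{1/4}\}\cup\{\|\Psi_2\|_{L^2(B)}>\varepsilon^{1/4}\}.$$
For $n\le\bar n+\kappa^d$ we have $P^n(\mathcal E)\le C\exp(-c\varepsilon^{-1/4})$. For larger $n$ we have $y_n\ge\sqrt\kappa$. Applying (12) to $Y$ and $Y^*$ gives
$$E_0[e^{-Q_0}+e^{-Q^*};\mathcal E]=o(Z).$$

Off $\mathcal E$ there are two cases. If $\|Y\|\le\varepsilon^{-1/8}$, then $|Q_0-Q^*|\le C\varepsilon^{1/8}$. Otherwise
$$e^{-Q_0}+e^{-Q^*}\le e^{-c\varepsilon^{-1/4}}(e^{-Q_0/2}+e^{-Q^*/2}),$$
and the right side has expectation $o(Z)$ by (12). Hence $E_0|e^{-Q_0}-e^{-Q^*}|=o(Z)$.

So $P^*\propto e^{-Q^*}P_0$ is at distance $o(1)$ from $\tilde P$, and $P^*(\mathcal E)\to0$. Under $P^*$, the pair $(\Psi_1,\Pi|_{B\times\mathbb R_+})$ keeps its original law and is independent of $(\mathsf n,\Psi_2)$.

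By (14), at a cost $o(1)$ we may delete $\Psi_2$ from the field on $B$. We may then add an independent copy of $\Psi_2$ with its original law, again at a cost $o(1)$. Together with Lemma 6, this proves the approximation in Theorem A.

### The law of $\mathcal N$

*(a)* By (12), $\tilde P(y_{\mathsf n}>s)\le\Lambda e^{-c\sqrt s}$. For $d\ge3$ this is tightness of $z_{\mathsf n}$. For $d=2$ take $s=\ell^{1/4}$.

*(b)* For $d\ge3$, Lemma 5 gives $Z\ge c$, and Markov's inequality applies. For $d=2$, use $P_0(\mathsf n>\kappa^{3/4})\le e^{-\kappa^{1/4}}$ and $Z\ge\kappa^{-C}$.

*(c)* Fix $X\ge0$ and let $n=X\kappa^{d/2}$. The term of (10) that is linear in $\Psi$ tends to zero in $L^2(P^n)$. Thus $Y=(X-b)w+\mathcal G_\kappa+o_P(1)$, where
$$\kappa^{d/2}\mathcal G_\kappa=\int\mathbf w\,(|\Psi|^2-\gamma(x,x))\,dx+\int\mathbf w\,(\xi-|\Phi|^2dx).$$

Test $\mathcal G_\kappa$ against $g\in\mathcal H$. The first term is a sum of independent centred exponentials with coefficients $O(\kappa^{1-d/2})=o(1)$. By Lemma 1(c), it is asymptotically normal with variance $\int g^2(\mathsf s-\mathsf p)(U)$.

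Given $\Psi$, the second term is a compensated Poisson integral with jumps $O(\kappa^{-d/2})$. Its conditional variance converges in probability to $\int g^2\mathsf p(U)$. It is therefore asymptotically normal and independent of the first. So $\langle g,\mathcal G_\kappa\rangle$ converges to $N(0,\langle g,\mathcal Cg\rangle)$, and its variance converges too.

Moreover,
$$E^n\|\mathcal G_\kappa\|^2\le w(0)\kappa^{-d}(\operatorname{Tr}\gamma^2+\operatorname{Tr}\gamma+n)\to w(0)\int\mathsf s(U)=\operatorname{Tr}\mathcal C .$$
Subtracting the variances of finitely many coordinates gives tightness in $\mathcal H$. Hence $\mathcal G_\kappa$ converges to a centred Gaussian vector with covariance $\mathcal C$. Gaussian integration yields
$$E^ne^{-Q_0}\to\det(1+\beta\mathcal C)^{-1/2}e^{-(X-b)^2/2\sigma^2}.$$
By dominated convergence, the limiting density of $\kappa^{-d/2}\mathcal N$ on $(0,\infty)$ is proportional to $e^{-X/b-(X-b)^2/2\sigma^2}$. This is the law of $X_b$, and Theorem A is proved. ∎

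### Proof of Theorem B

*Parts 1 and 2.* By Lemma 1(d), the covariance of $\Psi$ on $L^2(B)$ converges in Hilbert–Schmidt norm, and its trace converges. So $\Psi\to\Xi_r$ in law in $L^2(B)$. Combine Theorem A, Lemma 1(a), Skorokhod's representation and (14).

*Part 3.* Here $r=1$, and $\mathcal N/\bar n\to1$ in probability. By Theorem A we may replace $\xi$ by $\operatorname{Cox}(F)$, with $F=\sqrt{\mathcal N}\phi+\Psi$. For real $f\in C_c$,
$$\begin{aligned}\langle f,\xi\rangle-\bar n\int f\phi^2={}&\langle f,\xi-|F|^2dx\rangle+2\sqrt{\mathcal N}\int f\phi\operatorname{Re}\Psi\\&+\int f|\Psi|^2+(\mathcal N-\bar n)\int f\phi^2.\end{aligned}\tag{16}$$
The last two terms are $O_P(1)$. Divide by $\sqrt A$. Conditionally on $F$, the first term is asymptotically $N(0,\int f^2)$. The second is a function of $(\mathcal N,\Psi)$ and is asymptotically $N(0,2\langle f,G(1-G)^{-1}f\rangle)$. The limits are independent, and their variances add to $\langle f,(1+G)(1-G)^{-1}f\rangle$. Linearity gives joint convergence.

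*Part 4.* By Lemma 1(d), $\Psi/\sqrt L$ converges in law in $L^2(B)$ to the constant function $\mathsf g_{\mathbb C}$. Also $(\mathcal N-\bar n)/\kappa=o_P(L)$. This follows from Theorem A(b) if $\bar n\le\sqrt\kappa$, and from Theorem A(a) otherwise.

If $A/L\to\alpha$, then $F/\sqrt L\to\sqrt\alpha+\mathsf g_{\mathbb C}$ in law, and the Poisson law of large numbers applies. If $A/L\to\infty$, the second term of (16), divided by $\sqrt{2AL}$, converges to $\mathsf g_{\mathbb R}\int f$. The other terms are $O_P(\sqrt A+L)=o_P(\sqrt{AL})$.

Part 5 was proved in Lemma 2. ∎

## 6. Proof of Theorem C

Put
$$s_\kappa=\kappa^{d/2}/\ell,\qquad K=\sqrt q\,\gamma\sqrt q,\qquad\chi=(1+K)^{-1}\sqrt q\,\phi,\qquad\delta=\langle\sqrt q\,\phi,\chi\rangle .$$
Gaussian integration gives
$$E^ne^{-\langle f,\xi\rangle}=\det(1+K)^{-1}e^{-n\delta},\qquad0\le\log\det(1+K)\le C\ell.\tag{17}$$

**Asymptotics of $\delta$.** For $d\ge3$, Lemma 1 gives
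$$\kappa^{d/2}\delta\to c_U\langle\sqrt q,(1+K_f)^{-1}\sqrt q\rangle,\qquad\|\chi\|^2\le C\kappa^{-d/2}.$$

For $d=2$ put $\varphi=\sqrt q\,\phi/\phi(0)$. By (6), $K=\gamma(0,0)|\varphi\rangle\langle\varphi|+K_1$ with $\|K_1\|\le C\log\ell$. Hence
$$\gamma(0,0)\|\varphi\|^2(1+K)^{-1}\varphi=\varphi-(1+K)^{-1}(1+K_1)\varphi .$$
Here $\gamma(0,0)\sim\ell/2\pi\beta$ and $\|\varphi\|\asymp1$. Taking norms gives $\|\chi\|^2\le C\kappa^{-1}(\log\ell/\ell)^2$. Taking the inner product with $\varphi$, and using this bound, gives $\delta\sim\phi(0)^2/\gamma(0,0)$.

In both cases $-\bar n\delta/s_\kappa$ converges to the limit stated in Theorem C. By Lemmas 5 and 6, $\kappa^{-C}\le E_0e^{-Q}\le1$. It remains to prove
$$\log E_0e^{-Q-\langle f,\xi\rangle}=-\bar n\delta+o(s_\kappa).\tag{18}$$

**Upper bound.** Let $0\le g\le1$, and let $\theta>0$ with $\theta\kappa$ small. The Gaussian formula (17), with $-q$ replaced by $e^{\theta g}-1$, and the bound $\|\gamma\|\le C\kappa$ give
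$$\log E^ne^{\theta\langle g,\xi\rangle}\le\theta(1+C\theta\kappa)E^n\langle g,\xi\rangle .$$
Take $\theta$ to be a small multiple of $1/\kappa$. For fixed $\eta'>0$ and $n\le\bar n$ we get
$$P^n\big(\langle g,\xi\rangle>E^n\langle g,\xi\rangle+\eta'\kappa^d\big)\le e^{-c\kappa^{d-1}}.\tag{19}$$

Fix $\eta\in(0,1)$ and let $n<(1-\eta)\bar n$. We have
$$\kappa^{d/2}\langle w,Y\rangle=\langle w^\kappa,\xi\rangle-E^n\langle w^\kappa,\xi\rangle+(n-\bar n)\langle w,\bar{\mathbf w}\rangle .$$
Apply (19) with $g=w^\kappa/w(0)$ and with $g=1$. Outside an event of probability $2e^{-c\kappa^{d-1}}$, we get $Q_0\ge c\kappa^d$ and $N\le C\kappa^d$. Lemma 4 then gives
$$E_0[e^{-Q};\mathsf n<(1-\eta)\bar n]\le Ce^{-c\kappa^{d-1}}.$$
By (17), the event $\mathsf n\ge(1-\eta)\bar n$ contributes at most $e^{-(1-\eta)\bar n\delta}$ to the expectation in (18). Since $\kappa^{d-1}\gg s_\kappa$ and $\eta$ is arbitrary, the upper bound follows.

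**Lower bound.** Let $P_f^n\propto e^{-\langle f,\xi\rangle}P^n$. Under this measure, given $\Phi$, the process $\xi$ is Poisson with intensity $e^{-f}|\Phi|^2$. Completing the Gaussian square shows that
$$\Phi=\sqrt n(\phi-\psi)+\Psi_f,\qquad\psi=\gamma\sqrt q\,\chi,$$
where $\Psi_f$ is centred Gaussian with covariance
$$\gamma_f=\gamma-\gamma\sqrt q(1+K)^{-1}\sqrt q\,\gamma\le\gamma .$$
The function $\psi$ is real and orthogonal to $\phi$, and $\sqrt q(\phi-\psi)=\chi$. Lemma 1(b), (9) and the bounds on $\chi$ give
$$\|\psi\|^2\le\|\sqrt q\,\gamma^2\sqrt q\|\,\|\chi\|^2=o(\kappa^{1-d}s_\kappa),$$
$$\int\|\mathbf a\|^2\psi^2\le C\langle\chi,K\chi\rangle\le C/\kappa,\qquad\operatorname{Tr}(\gamma-\gamma_f)\le C\kappa .$$

Let $n_1=\bar n/(1+\|\psi\|^2)$ and $n\in[n_1,n_1+1]$. Then
$$\begin{aligned}\kappa^{d/2}E_f^nY={}&\big(n(1+\|\psi\|^2)-\bar n\big)\bar{\mathbf w}+n\int\mathbf a\,\psi(\psi-2\phi)\\&+\int\mathbf w\,(\gamma_f-\gamma)(x,x)\,dx-\int\mathbf w\,q\,E_f^n|\Phi|^2 .\end{aligned}$$
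The four terms have norms $O(1)$, $O(\kappa^{d-1/2}\|\psi\|)$, $O(\kappa)$ and $O(\kappa^{d/2})$. So $\|E_f^nY\|^2=o(s_\kappa)$.

The Poisson part of $Y$ has variance $O(1)$, and the part quadratic in $\Psi_f$ has variance $O(\ell)$. Since $\Psi_f\perp\phi$, the linear part has variance at most
$$C\kappa^{-d}n\|\gamma\|\int\|\mathbf we^{-f}(\phi-\psi)-\bar{\mathbf w}\phi\|^2dx\le C(1+\kappa\|\psi\|^2)=o(s_\kappa).$$
Thus $E_f^nQ_0=o(s_\kappa)$ and $E_f^nN\le C\kappa^d$, uniformly for these $n$.

For fixed $\eta>0$ and large $C'$, the event $\mathcal A'=\{Q_0\le\eta s_\kappa,\ N\le C'\kappa^d\}$ therefore has $P_f^n$-probability at least $1/2$. Also $P_0(n_1\le\mathsf n\le n_1+1)\ge c\kappa^{-d}$. By (17),
$$E_0[e^{-\langle f,\xi\rangle};\mathcal A']\ge\kappa^{-C}e^{-\bar n\delta}.$$
By Lemma 4,
$$P_0(\mathcal A',\ Q>4\eta s_\kappa)\le2e^{-c\eta\kappa^2s_\kappa},$$
which is negligible in comparison. Hence $E_0e^{-Q-\langle f,\xi\rangle}\ge\frac12\kappa^{-C}e^{-\bar n\delta-4\eta s_\kappa}$. Letting $\eta\to0$ proves (18). ∎

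## 7. Proof of Corollary D

Here $\phi^2=(\pi\kappa)^{-d/2}e^{-|x|^2/\kappa}$, and (2) reads
$$\bar n+\sum_{j\ge1}e^{-j\beta e_0}\big[(1-e^{-j\beta/\kappa})^{-d}-1\big]-\frac{\kappa^de_0}\lambda=\frac{\kappa^d\hat\mu}\lambda.\tag{20}$$

**The case $d\ge3$.** The function $(1-e^{-s})^{-d}-1-s^{-d}$ is $O(s^{1-d})$ on $(0,\infty)$ and is asymptotic to $\frac d2s^{1-d}$ at $0$. Dominated convergence gives
$$N_c=\zeta(d)(\kappa/\beta)^d+(c_d+o(1))\kappa^{d-1},\qquad c_d=\tfrac d2\zeta(d-1)\beta^{1-d}>0 .$$
In all cases of the corollary $e_0\to0$, so $\beta e_0\sim1/\bar n$. By dominated convergence again, the sum in (20) equals $N_c-\beta e_0\kappa^d(\zeta(d-1)\beta^{-d}+o(1))$. Therefore
$$\bar n-(\sigma^2+o(1))\frac{\kappa^d}{\bar n}=\frac{\kappa^d\hat\mu}\lambda-N_c.\tag{21}$$
At $\hat\mu=\mu_c$ this gives $\bar n\asymp\kappa$, so $b=0$. In the window it gives $b-\sigma^2/b=t$. Part 1 follows from Theorem B(2).

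For fixed $\hat\mu>\mu_c$, (21) gives $\bar n=m\kappa^d-(c_d+o(1))\kappa^{d-1}$. Hence $A\sim A_0$ and, locally uniformly,
$$\frac{\bar n\phi(x)^2-A_0}{\sqrt{A_0}}=-\frac{c_d+m|x|^2+o(1)}{\pi^{d/4}\sqrt m}\,\kappa^{d/4-1}.$$
This tends to zero for $d=3$, has a non-zero limit for $d=4$, and diverges for $d\ge5$. Part 3 follows from Theorem B(3).

**The case $d=2$.** Put $\theta=\kappa e_0$. For bounded $\theta\ge0$, the function $e^{-\theta s}[(1-e^{-s})^{-2}-1]-s^{-2}$ equals $(1-\theta)/s+O(1)$ for $s\le1$ and is $O(s^{-2})$ for $s\ge1$. So the left side of (20) minus the right side is
$$\bar n-(\tau-1+\theta)\frac{\kappa\log\kappa}\beta+O(\kappa),\qquad\text{with }\bar n\sim\frac\kappa{\beta\theta}.$$
The left side of (20) decreases in $\theta$. It follows that $\theta\to(1-\tau)_+$, that $\bar n\ge c\kappa$, and that $\bar n/(\kappa\log\kappa)\to(\tau-1)_+/\beta$. Hence $L\sim\log\kappa/2\pi\beta$ and $A/L\to2(\tau-1)_+$. Part 2 follows from Theorem B(4). ∎
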